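# Twin-width of ordered graphs: a short proof of the dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Giocanti, Ossona de Mendez, Simon, Thomassé, and Toruńczyk proved that twin-width separates the tame hereditary classes of ordered graphs from the wild ones, in the enumerative, logical, and algorithmic senses. We give a short proof of their dichotomy, including the 25 unavoidable classes, the optimal lower bound on the growth, and the extension to ordered binary structures. It rests on two greedy constructions. The first attaches a set of marks to a matrix and reduces bounded grid rank to the sparse setting of the Marcus–Tardos theorem. The second picks three vertices for each zone of a rank division, after which one application of the product Ramsey theorem yields the 25 classes.

## 1 Introduction

A proper class of permutations has at most exponentially many members of each size [11, 12]. Balogh, Bollobás, and Morris [2] conjectured a similar jump, from exponential to factorial growth, for hereditary classes of ordered graphs. The conjecture was settled in [1], where the jump is shown to occur exactly when twin-width becomes unbounded and first-order (FO) logic becomes intractable. Our purpose is to give a simpler proof of that result.

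**Main result.** We first describe 25 ways of turning a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ into an ordered graph. We call them *encodings*.

The graph $P(\sigma)$ has vertex set $[n]$, and $i<j$ are adjacent when $\sigma(i)>\sigma(j)$.

For $\lambda,\rho\in\{0,1\}$, the graph $H_{s,\lambda,\rho}(\sigma)$ has vertices $u_1<\dots<u_n<v_1<\dots<v_n$. The $u_i$ form a clique if $\lambda=1$ and an independent set if $\lambda=0$. The parameter $\rho$ plays the same role for the $v_j$. The remaining edges depend on the symbol $s$:

| $s$ | $=$ | $\ne$ | $\le_l$ | $\ge_l$ | $\le_r$ | $\ge_r$ |
|---|---|---|---|---|---|---|
| $u_iv_j$ is an edge iff | $\sigma(i)=j$ | $\sigma(i)\ne j$ | $i\le\sigma^{-1}(j)$ | $i\ge\sigma^{-1}(j)$ | $j\le\sigma(i)$ | $j\ge\sigma(i)$ |

The classes $\mathscr P$ and $\mathscr M_{s,\lambda,\rho}$ consist of the induced subgraphs of the graphs $P(\sigma)$ and $H_{s,\lambda,\rho}(\sigma)$, respectively. The other notions below are recalled in Section 3.

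**Theorem 1** ([1]). *A hereditary class $\mathscr C$ of ordered graphs satisfies either all of (i)–(v) or all of (i′)–(v′).*

| Tame | Wild |
|---|---|
| (i) $\mathscr C$ has bounded twin-width | (i′) $\mathscr C$ has unbounded twin-width |
| (ii) $\mathscr C$ has bounded grid rank | (ii′) $\mathscr C$ contains $\mathscr P$ or one of the 24 classes $\mathscr M_{s,\lambda,\rho}$ |
| (iii) $\mathscr C$ has growth $2^{O(n)}$ | (iii′) $\mathscr C$ has growth at least $\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}k!\ge\lfloor n/2\rfloor!$ |
| (iv) $\mathscr C$ does not transduce all graphs | (iv′) $\mathscr C$ interprets all graphs |
| (v) FO model checking is FPT on $\mathscr C$ | (v′) FO model checking is AW[∗]-hard on $\mathscr C$ |

As in [1], the theorem is proved for arbitrary ordered binary structures (Section 7). We do not address the separate results of [1] on the approximation ratio for twin-width and on general monadically NIP classes.

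**Earlier proofs.** The proof in [1] leads from large twin-width to rich divisions, then to rank divisions, then to rank Latin divisions. From these it extracts 16 matrix classes, reduces them to 6, lifts those to 96 classes of ordered graphs, and reduces these to 25. Several successive Ramsey arguments are needed along the way.

Simon and Toruńczyk [13] independently obtained a version with the lower bound $\lfloor n/3\rfloor!$, using model theory. Dreier, Mählmann, and Toruńczyk [7, Section 19.6] recover parts of the theorem from their general dichotomy for monadically dependent classes. They refer to [1] for the passage from grid rank to twin-width.

**New ingredients.** The main one is the set of marks of Section 4. It is defined once, independently of any division. Zones without marks are simple, and zones with a long increasing sequence of marks are complex. This makes rich divisions and the algorithm testing them unnecessary. It also gives a direct proof of (iii), which [1] imports from [4].

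The second is Lemma 12, which replaces Latin divisions and all the intermediate classes.

**Borrowed ideas.** Marks play for grid rank the role that corners play for mixed minors in [3]. The count of distinct rows in Lemma 7 resembles the diagonal argument of [1, Section 5]. Greedy merging of intervals is due to Guillemot and Marx [10], and refining the intervals afterwards comes from [3] and [1, Section 4]. Our upper bound on the growth combines Klazar's argument [11] with a removal of near-twins in the spirit of [4].

The greedy choice in Lemma 12 is of a kind familiar from results on unavoidable submatrices, such as [5]. From [1, Sections 7 and 8] we take the use of the product Ramsey theorem, the way $\mathscr P$ arises, the interleaving in Case 3 of Theorem 11, the definition of the middle vertex in Lemma 13, and the count by partial matchings in Lemma 14. The word *diverse* is from [8]. No result of [1] is assumed.

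## 2 Roadmap

**Proof outline.** We distinguish two cases according to grid rank.

If grid rank is bounded, the marks contain no large grid. By the Marcus–Tardos theorem, in any partition of the vertices into intervals, an average interval meets few marked zones. Outside those zones it has few distinct rows. This gives both a contraction sequence and an exponential bound on the growth.

If grid rank is unbounded, we choose in each zone of a rank division a row and two columns. The columns differ on that row, but agree on all rows chosen before. After one Ramsey step, these choices form a regular array in which every permutation can be drawn.

The outside results we use are the Marcus–Tardos theorem, the product Ramsey theorem, the two basic facts on twin-width and FO logic from [3], and the hardness of model checking on all graphs. All of them are also used in [1].

**Organization.** Section 3 fixes the definitions, and Section 4 introduces the marks. Sections 5 and 6 treat bounded and unbounded grid rank. Section 7 assembles the proof.

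## 3 Preliminaries

### 3.1 Structures and matrices

An *ordered binary structure* $G$ has a finite nonempty vertex set $V$ and a fixed finite signature of unary and binary relations, one of which is a total order $<$. A class is *hereditary* if it is closed under induced substructures. Its *growth* is $n\mapsto|\mathscr C_n|$, where $\mathscr C_n$ is the set of its $n$-vertex members up to isomorphism.

The *matrix* $M$ of $G$ has rows and columns indexed by $V$, in order. The entry $M(x,y)$ records which atomic formulas in two variables, not involving $<$ or $=$, hold of $(x,y)$. For an ordered graph this is the adjacency matrix. The entries, or *letters*, come from an alphabet of fixed size $\alpha\ge2$. Note that $M(x,y)$ determines $M(y,x)$, $M(x,x)$, and $M(y,y)$.

For $x<y$, the letter $M(x,y)$ amounts to the atomic type of the pair. Given a letter $\tau$, let $\mathsf I_\tau(G)$ be the ordered graph on $V$ in which $x<y$ are adjacent when $M(x,y)=\tau$.

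A *zone* is a submatrix $X\times Y$, where $X$ and $Y$ are nonempty intervals. It is *$k$-diverse* if it has at least $k$ distinct rows or at least $k$ distinct columns. A zone containing a $k$-diverse zone is $k$-diverse.

A *$t$-division* partitions the rows into $t$ intervals and the columns into $t$ intervals, thereby defining $t^2$ zones. A *rank-$k$ division* is a $k$-division all of whose zones are $k$-diverse. A class has *bounded grid rank* if, for some $k$, none of its matrices has a rank-$k$ division.

The exact content of the entries does not affect this notion. Unary information changes the number of distinct rows or columns by at most a constant factor. Recording the order would only affect zones meeting the diagonal, and these can be avoided as in the proof of Lemma 12.

### 3.2 Twin-width and logic

Disjoint sets $A,B\subseteq V$ are *homogeneous* if every binary relation, including $<$, is constant on $A\times B$ and on $B\times A$. A *contraction sequence* leads from the partition of $V$ into singletons to $\{V\}$, merging two parts at a time. It has *width* at most $w$ if, throughout, each part is homogeneous with all but at most $w$ other parts. The *twin-width* of $G$ is the least width of such a sequence [3]. A matrix formulation, equivalent as regards boundedness, is used in [1].

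An *interpretation* defines a new structure on a subset of $V$, by one FO formula for the domain and one for each relation. Interpretations compose. A class *interprets all graphs* if a single interpretation produces every graph from some member. It *transduces all graphs* if this is possible after expanding its members by a fixed number of arbitrary unary predicates.

**Theorem 2** ([3]).

(a) *Given an FO sentence $\varphi$ and an $n$-vertex binary structure with a contraction sequence of width $w$, one can decide whether $\varphi$ holds in time $f(|\varphi|,w)\,n^{O(1)}$, for a computable function $f$.*

(b) *A class of binary structures of bounded twin-width does not transduce all graphs.*

On the class of all graphs, FO model checking is AW[∗]-hard [6].

### 3.3 Extremal combinatorics and Ramsey theory

A *$t$-grid* of a $0,1$-matrix is a $t$-division with a $1$ in each zone.

**Theorem 3** (Marcus and Tardos [12]). *For every $t$ there is a positive integer $\operatorname{mt}(t)$ such that an $m\times m$ $0,1$-matrix with no $t$-grid has at most $\operatorname{mt}(t)\,m$ ones.*

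**Theorem 4** (product Ramsey theorem [9, Section 5.1]). *For all $n,r$ there is $N$ such that every $r$-coloring of $\binom{[N]}2\times\binom{[N]}2$ is constant on $\binom I2\times\binom J2$ for some $n$-element sets $I,J\subseteq[N]$.*

### 3.4 Patterns

**Lemma 5.** *An ordered graph belongs to $\mathscr M_{s,\lambda,\rho}$ if and only if its vertices split into possibly empty intervals $L<R$, each a clique or an independent set as prescribed by $\lambda$ and $\rho$, such that:*

- *for $=$ (resp. $\ne$), the edges (resp. non-edges) between $L$ and $R$ are pairwise disjoint;*
- *for $\le_r$ (resp. $\ge_r$), the neighbors in $R$ of each vertex of $L$ form an initial (resp. final) segment of $R$;*
- *for $\le_l$ (resp. $\ge_l$), the same holds with $L$ and $R$ exchanged.*

*Proof.* These conditions hold in $H_{s,\lambda,\rho}(\sigma)$ and pass to induced subgraphs.

Conversely, we add vertices to obtain a perfect matching between the two sides. For $=$ and $\ne$, complete the given partial matching by adding a partner for each unmatched vertex. For $\le_r$ and $\ge_r$, give each $x\in L$ a new partner, inserted in $R$ between the neighbors and the non-neighbors of $x$. Then give each original vertex of $R$ a new partner anywhere in $L$. The last two cases are symmetric. The matching defines a permutation $\sigma$, and $H_{s,\lambda,\rho}(\sigma)$ induces the given graph on the original vertices. ∎

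Consequently, edge complementation and order reversal permute the 24 classes $\mathscr M_{s,\lambda,\rho}$. Complementation flips $\lambda$ and $\rho$ and preserves the subscripts $l,r$. Reversal exchanges these subscripts. The class $\mathscr P$ is closed under complementation, since we may replace $\sigma$ by $n+1-\sigma$.

## 4 Bounded grid rank implies sparse marks

Fix a matrix $M$ and an integer $k$. In this section, *diverse* means $k$-diverse. The *last position* of a zone $X\times Y$ is $(\max X,\max Y)$. Scan the positions of $M$ in lexicographic order, applying the following rule.

> Mark the current position $p$ if it is the last position of a diverse zone that contains no mark so far. In that case, fix such a zone and call it $Q_p$.

A zone is *marked* if it contains a mark at the end of the scan.

**Lemma 6.**

(a) *Every diverse zone is marked.*

(b) *The only mark in $Q_p$ is $p$.*

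(c) *The last row of $Q_p$ differs from all its other rows, and likewise for its last column.*

*Proof.* When the last position of a diverse zone is scanned, either the zone already contains a mark or it receives one. This proves (a). All other positions of $Q_p$ are scanned before $p$, which proves (b).

Deleting a repeated row changes neither the number of distinct rows nor the number of distinct columns. So if the last row of $Q_p$ were repeated, deleting it would leave a diverse zone without a mark, contrary to (a). The same applies to columns. ∎

**Lemma 7.** *If a zone $Z$ contains marks $p_0,\dots,p_{2k-1}$ that increase strictly in both coordinates, then $Z$ is diverse.*

*Proof.* For $i\ge1$, the zone $Q_{p_i}$ ends at $p_i$ and avoids $p_0$. Hence it starts after the column of $p_0$ or after the row of $p_0$. By symmetry, assume that the former holds for $k$ indices $i$. For these indices, all columns of $Q_{p_i}$ are columns of $Z$.

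If one of these $k$ zones is contained in $Z$, we are done. Otherwise each of them starts before the first row of $Z$, so it meets every row of $Z$ up to that of $p_i$. By Lemma 6(c), the row of $p_i$ then differs within $Z$ from all earlier rows of $Z$. Thus $Z$ has at least $k$ distinct rows. ∎

For a partition $\mathcal D$ of $V$ into $m$ intervals, let $S_{\mathcal D}$ be the $m\times m$ $0,1$-matrix with a $1$ at $(X,Y)$ when $X\times Y$ is marked. Set $c=\operatorname{mt}(2k^2)$.

**Corollary 8.** *Suppose that $M$ has no rank-$k$ division.*

(a) *The matrix $S_{\mathcal D}$ has no $2k^2$-grid, and hence has at most $cm$ ones.*

(b) *Let $X\in\mathcal D$, and let $\mathcal Y\subseteq\mathcal D$ be a set of at most $r$ parts including every $Y$ for which $X\times Y$ is marked. Then the rows indexed by $X$ have at most $k^{r+1}$ distinct restrictions to $V\setminus\bigcup\mathcal Y$.*

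*Proof.* (a) Such a grid would give a $2k^2$-division of $M$ into marked zones. Merge its row intervals in consecutive groups of $2k$, and do the same for columns. Each zone of the resulting $k$-division contains a diagonal of $2k$ marked zones, so it is diverse by Lemma 7. This is a contradiction.

(b) The remaining columns form at most $r+1$ intervals $J$. Each zone $X\times J$ is unmarked, so it has fewer than $k$ distinct rows by Lemma 6(a). ∎

## 5 Classes with bounded grid rank

### 5.1 Finding a contraction sequence

**Theorem 9.** *If the matrix of $G$ has no rank-$k$ division, then $G$ has a contraction sequence whose width is bounded in terms of $k$ and $\alpha$. Given $G$ and $k$, it can be computed in polynomial time.*

*Proof.* Call two distinct parts $X,Y$ of a partition into intervals *linked* if $X\times Y$ or $Y\times X$ is marked. By Corollary 8(a), every such partition has a part linked to at most $2c$ others. Let $d=6c$.

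*Merging intervals.* Let $\mathcal D_0$ be the partition into singletons. While $\mathcal D_i\ne\{V\}$, arrange its parts in groups of two or three consecutive parts. The groups form a coarser partition into intervals. So some group is linked to at most $2c$ other groups, and hence to at most $d$ parts outside it. Merge that group alone to obtain $\mathcal D_{i+1}$. This does not increase the number of links of any other part. Therefore, in every $\mathcal D_i$, each non-singleton part is linked to at most $d$ parts.

*Refining them.* For $X\in\mathcal D_i$, let $N(X)=X$ if $X$ is a singleton. Otherwise let $N(X)$ be the union of $X$ and the non-singleton parts linked to $X$. Split each $X$ into classes, putting two vertices together when their rows agree outside $N(X)$. Call the resulting partition $\mathcal P_i$.

Each $X$ is split into at most $w=k^{d+2}\alpha^d$ classes. Indeed, if $X$ is not a singleton, Corollary 8(b) gives at most $k^{d+2}$ distinct rows outside $X$ and its linked parts. Each linked singleton contributes a further factor of at most $\alpha$.

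If $X\in\mathcal D_i$ is contained in $X'\in\mathcal D_{i+1}$, then $N(X)\subseteq N(X')$. Hence $\mathcal P_i$ refines $\mathcal P_{i+1}$. The first of these partitions consists of singletons and the last is $\{V\}$. Complete them arbitrarily to a contraction sequence.

*Bounding the width.* The relation $Y\subseteq N(X)$ on $\mathcal D_{i+1}$ is symmetric. Suppose it fails for $X,Y$, and let $A\subseteq X$ and $B\subseteq Y$ be parts of $\mathcal P_{i+1}$. For $x\in A$ and $y\in B$, the entry $M(x,y)$ does not depend on $x$, and $M(y,x)$ does not depend on $y$. These entries determine each other, so both are constant. As $X$ and $Y$ are disjoint intervals, $A$ and $B$ are homogeneous.

Thus, in any partition between $\mathcal P_i$ and $\mathcal P_{i+1}$, a part inside $X\in\mathcal D_{i+1}$ is homogeneous with all parts outside $N(X)$. The set $N(X)$ consists of at most $d+1$ parts of $\mathcal D_{i+1}$, hence of at most $d+3$ parts of $\mathcal D_i$. The width is therefore at most $(d+3)w$.

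There are $O(|V|^4)$ zones, so the marks can be computed in polynomial time, as can all the partitions. ∎

### 5.2 Upper bound on the growth

**Theorem 10.** *A hereditary class $\mathscr C$ with bounded grid rank has growth $2^{O(n)}$.*

*Proof.* Fix $k$ such that no matrix of $\mathscr C$ has a rank-$k$ division. Let $T(m)$ count the $m\times m$ $0,1$-matrices with no $2k^2$-grid. Pair up consecutive rows and consecutive columns, and record which blocks contain a $1$. This creates no grid, so Theorem 3 gives
$$T(m)\le16^{c\lceil m/2\rceil}\,T(\lceil m/2\rceil).$$
Hence $T(m)=2^{O(m)}$.

Let $b=k^{2c+1}+1$, and let $G\in\mathscr C$ have vertex set $[n]$, with $n\ge b$. Fix a partition $\mathcal D$ of $[n]$ into $m=\lfloor n/b\rfloor$ intervals of sizes between $b$ and $2b$. By Corollary 8(a), at least $m/2$ parts $X$ have at most $2c$ marked zones $X\times Y$ with $Y\in\mathcal D$. By Corollary 8(b), each such $X$ contains distinct vertices $x,x'$ whose rows agree outside these zones. Choose one such pair in each such part, and delete $x$.

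Record $S_{\mathcal D}$, the contents of the at most $cm$ marked zones of $\mathcal D$, and the pairs $(x,x')$. There are $2^{O(n)}$ possible records.

The record and the remaining structure determine $G$. Indeed, for a deleted $x$, each entry $M(x,y)$ is either recorded or equal to $M(x',y)$. This first restores the entries between deleted and surviving vertices, and then those between deleted vertices.

At least $m/2\ge\varepsilon n$ vertices were deleted, where $\varepsilon=1/(4b)$. So for some constant $K$,
$$|\mathscr C_n|\le K^n\max_{j\le(1-\varepsilon)n}|\mathscr C_j|.$$
Taking $K$ large enough to cover $n<b$, induction gives $|\mathscr C_n|\le K^{n/\varepsilon}$. ∎

## 6 Classes with unbounded grid rank

The wild side of the dichotomy follows from the next statement.

**Theorem 11.** *Let $\mathscr C$ be a hereditary class with unbounded grid rank. There are a letter $\tau$, an encoding $H$, and a polynomial-time algorithm mapping each permutation $\sigma$ to a structure $G_\sigma\in\mathscr C$ with $\mathsf I_\tau(G_\sigma)\cong H(\sigma)$.*

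### 6.1 Large rank divisions contain large arrays

Points $p=(i,j)$ and $q=(i',j')$ are *skew* if $i\ne i'$ and $j\ne j'$. Their *direction* is then
$$\operatorname{dir}(p,q)=(\operatorname{sign}(i'-i),\operatorname{sign}(j'-j))\in\{-1,1\}^2.$$
For $n\ge2$, an *$n$-array* in $G$ is a family of vertices $a_p,b_p$, for $p\in[n]^2$, with the following properties.

- **(A1)** There are intervals $A_1<\dots<A_n<B_1<\dots<B_n$ with $a_{(i,j)}\in A_i$ and $b_{(i,j)}\in B_j$.
- **(A2)** The letter $\tau=M(a_p,b_p)$ does not depend on $p$. For skew $p,q$, each of $M(a_p,a_q)$, $M(a_p,b_q)$, and $M(b_p,b_q)$ depends only on $\operatorname{dir}(p,q)$.
- **(A3)** If $\operatorname{dir}(p,q)=(1,1)$, then $M(a_p,b_q)\ne\tau$.

The thirteen letters in (A2) form the *table* of the array. Vertices indexed by non-skew points are allowed to coincide.

**Lemma 12.** *For every $n\ge2$ there is $K$ such that every structure whose matrix has a rank-$K$ division contains an $n$-array.*

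*Proof.* Let $N$ be given by Theorem 4 for sets of size $n+1$ and $\alpha^{144}$ colors. Take $K>\max(2N,\alpha^{\alpha^{N^2}})$. Consider a rank-$K$ division with row intervals $R_1<\dots<R_K$ and column intervals $C_1<\dots<C_K$.

If $R_N<C_{N+1}$, set $A_i=R_i$ and $B_j=C_{N+j}$ for $i,j\in[N]$. Otherwise $C_N<R_{N+1}$, and we set $A_i=C_i$ and $B_j=R_{N+j}$. In both cases $A_1<\dots<A_N<B_1<\dots<B_N$. Each zone $A_i\times B_j$ is $K$-diverse, as $M(x,y)$ and $M(y,x)$ determine each other. A zone with $r$ distinct columns has at most $\alpha^r$ distinct rows, so each $A_i\times B_j$ has more than $\alpha^{N^2}$ distinct columns.

*Choosing the vertices.* Scan the points $q=(i,j)\in[N]^2$ in lexicographic order. When we reach $q$, fewer than $N^2$ vertices $a_p$ have been chosen. By the pigeonhole principle, two vertices $b_q,b'_q\in B_j$ have distinct columns in $A_i\times B_j$ but agree on all these rows $a_p$. Choose $a_q\in A_i$ distinguishing them. Thus
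$$M(a_q,b_q)\ne M(a_q,b'_q),\qquad M(a_p,b_q)=M(a_p,b'_q)\ \text{ for all $p$ before $q$}.\tag{$*$}$$

*Making them regular.* A pair $(\{i<i'\},\{j<j'\})$ defines a rectangle with corners $(i,j),(i,j'),(i',j),(i',j')$. List the vertices $a_p,b_p,b'_p$ of these corners in that order, and color the pair with the $12\times12$ matrix of their entries in $M$. Theorem 4 gives sets $I,J$ of size $n+1$ on which the color is constant. Discard the largest element of each, and renumber the remaining elements as $[n]$.

Every remaining point $p$ is the first corner of a rectangle of the common color. So the letters $M(a_p,b_p)$ and $M(a_p,b'_p)$ do not depend on $p$. Two skew points are opposite corners of such a rectangle, in positions determined by their direction. Hence both families $(a_p,b_p)$ and $(a_p,b'_p)$ satisfy (A1) and (A2).

By $(*)$, the two families have different letters $\tau$, whereas $M(a_p,b_q)=M(a_p,b'_q)$ in direction $(1,1)$. So at least one of them satisfies (A3). ∎

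### 6.2 From arrays to the twenty-five classes

*Proof of Theorem 11.* There are finitely many tables, and an array contains smaller arrays with the same table. By Lemma 12, one table therefore occurs in $\mathscr C$ with arrays of every size. Fix it, together with its letter $\tau$. The case distinction below depends only on this table.

Given a permutation $\sigma$ of $[n]$, consider a $(2n+1)$-array with this table in some $G\in\mathscr C$. Adjacency refers to $\mathsf I_\tau(G)$. We select vertices inducing an encoding of $\sigma$. Their order is always given by (A1).

**Case 1.** *For skew $p,q$, the adjacency of $a_p,a_q$, or that of $b_p,b_q$, is not constant.*

In the former situation, $a_p$ and $a_q$ are adjacent for exactly one of the directions $(1,-1)$ and $(1,1)$, since adjacency is symmetric. Accordingly, the vertices $a_{(i,\sigma(i))}$ or the vertices $a_{(i,n+1-\sigma(i))}$, for $i\in[n]$, induce $P(\sigma)$. In the latter situation, use $b_{(\sigma(i),i)}$ or $b_{(n+1-\sigma(i),i)}$.

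From now on, these two adjacencies are constant, with values $\lambda$ and $\rho$. Let $\eta(\operatorname{dir}(p,q))\in\{0,1\}$ indicate whether $a_p$ and $b_q$ are adjacent.

**Case 2.** *The function $\eta$ is constant.*

Then $\eta=0$ by (A3), while every $a_pb_p$ is an edge. The vertices $a_p,b_p$ with $p=(i,\sigma(i))$, for $i\in[n]$, induce $H_{=,\lambda,\rho}(\sigma)$.

**Case 3.** *The function $\eta$ is not constant.*

Then it differs on two directions that agree in one coordinate. Let $e$ be their common value in that coordinate. Set $x_i=i$ and $y_j=n+j$ if $e=1$, and set $x_i=n+i$ and $y_j=j$ if $e=-1$. Thus $y_j-x_i$ has sign $e$ for all $i,j\in[n]$. For some $f\in\{-1,1\}$, one of the following applies.

- If $\eta(e,f)=1$ and $\eta(e,-f)=0$, take $u_i=a_{(x_i,\,2\sigma(i))}$ and $v_j=b_{(y_j,\,2j+f)}$. They are adjacent exactly when $2(j-\sigma(i))+f$ has sign $f$. This means $j\ge\sigma(i)$ if $f=1$, and $j\le\sigma(i)$ if $f=-1$.
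- If $\eta(f,e)=1$ and $\eta(-f,e)=0$, take $u_i=a_{(2i,\,x_i)}$ and $v_j=b_{(2\sigma^{-1}(j)+f,\,y_j)}$. Adjacency now means $i\le\sigma^{-1}(j)$ if $f=1$, and $i\ge\sigma^{-1}(j)$ if $f=-1$.

The $2n$ points used are pairwise skew, and $u_1<\dots<u_n<v_1<\dots<v_n$. So these vertices induce $H_{s,\lambda,\rho}(\sigma)$, with $s$ independent of $\sigma$.

In each case, let $G_\sigma$ be the substructure of $G$ induced by the selected vertices. It belongs to $\mathscr C$ by heredity. All its entries are determined by $\sigma$ and the fixed table, so it can be written down in polynomial time without knowing $G$. ∎

### 6.3 Interpreting all graphs

**Lemma 13.** *For each encoding $H$ there are an interpretation $\mathsf J$ and a polynomial-time map $F\mapsto\sigma_F$ from graphs to permutations such that $\mathsf J(H(\sigma_F))\cong F$.*

*Proof.* View $\sigma$ as the set $[n]$ with two orders: the usual order $<_1$, and the order $<_2$ in which $i<_2j$ means $\sigma(i)<\sigma(j)$. Every finite set with two total orders is of this form. We compose two interpretations.

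*From $H(\sigma)$ to $\sigma$.* In $P(\sigma)$, the order $<_2$ is obtained by reversing $<$ on adjacent pairs.

In $H_{s,\lambda,\rho}(\sigma)$, let $\mu(x,y,z)$ say that $x\le z<y$ and:

- for $=$ (resp. $\ne$), that $y$ is a neighbor (resp. non-neighbor) of $x$;
- for $\le_r$ (resp. $\ge_r$), that $y$ is the last (resp. first) neighbor of $x$ among the vertices after $z$;
- for $\le_l$ (resp. $\ge_l$), that $x$ is the last (resp. first) neighbor of $y$ among the vertices up to $z$.

Then $\mu(\cdot,\cdot,u_n)$ defines the bijection $u_i\mapsto v_{\sigma(i)}$. By cardinality, $u_n$ is the only $z$ for which $\mu(\cdot,\cdot,z)$ defines a bijection from $\{x:x\le z\}$ to $\{y:y>z\}$. So $u_n$ is definable. Keep the vertices up to $u_n$, and define $<_2$ by comparing their images under the bijection.

*From permutations to graphs.* This step is folklore. The elements of $\sigma_F$ are the vertices and half-edges of $F$. The order $<_1$ lists each vertex followed by its half-edges. The order $<_2$ first lists the vertices in reverse, and then the half-edges, edge by edge. Each edge contributes its $<_1$-larger half followed by its smaller half, and the edges are sorted increasingly by their smaller halves.

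The vertices are exactly the elements $x\le_2x_0$, where $x_0$ is the $<_1$-minimum. A half-edge belongs to the last vertex preceding it in $<_1$. Two half-edges consecutive in $<_2$ form an edge exactly when $<_1$ reverses them. These conditions are first-order and recover $F$. ∎

### 6.4 Lower bound on the growth

**Lemma 14.** *Each of the 25 classes has growth at least $\sum_{k=0}^{\lfloor n/2\rfloor}\binom n{2k}k!$.*

*Proof.* The sum counts the partial matchings $\mu$ on $[n]$ in which all left endpoints precede all right endpoints. These are distinct involutions, so there are at most $n!$ of them. Since $P(\sigma)$ determines $\sigma$, this settles $\mathscr P$.

For $\mathscr M_{s,\lambda,\rho}$, by reversing the order and then complementing if necessary, we may assume that $s\in\{=,\ne,\le_r,\ge_r\}$ and $\lambda=0$.

Given $\mu$, let $m+1$ be its first right endpoint, with $m=n$ if $\mu$ is empty. Define a graph $G_\mu$ in which $L=[m]$ is independent and $R=[n]\setminus L$ is as prescribed by $\rho$. Between $L$ and $R$, put the following edges:

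- for $=$, the pairs of $\mu$;
- for $\ne$, all other pairs;
- for $\le_r$ (resp. $\ge_r$), the pairs $xy$ such that $x\in L$ is matched and $y\in R$ is at most (resp. at least) its partner.

By Lemma 5, $G_\mu$ belongs to the class. Clearly $G_\mu$ and $m$ together determine $\mu$, so it remains to recover $m$.

With one exception, $m$ is the length of the longest independent initial segment of $G_\mu$. This is clear if $\mu$ is empty. Otherwise we need a neighbor of $m+1$ in $L$. If $s$ is $\ne$, any vertex of $L$ other than its partner will do. In the other cases, its partner will do.

The exception occurs when $s$ is $\ne$ and $m=1<n$, which forces $\mu=\{\{1,2\}\}$. For this single matching, add the edge $12$ to $G_\mu$. The graph stays in the class by Lemma 5, and it is the only one whose longest independent initial segment has length 1. Hence $\mu\mapsto G_\mu$ is injective. ∎

## 7 Proof of Theorem 1

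We prove the general form of the theorem along with the version for graphs.

**Theorem 1 (general form).** *The dichotomy holds for every hereditary class $\mathscr C$ of ordered binary structures, with (ii′) read as follows: for some atomic type $\tau$, the class $\mathsf I_\tau(\mathscr C)$ contains $\mathscr P$ or one of the 24 classes $\mathscr M_{s,\lambda,\rho}$.*

*Proof.* Suppose first that $\mathscr C$ has bounded grid rank, which is (ii). Theorem 9 gives (i), and together with Theorem 2 it gives (iv) and (v). Theorem 10 gives (iii).

Suppose now that $\mathscr C$ has unbounded grid rank, and apply Theorem 11. The class $\mathsf I_\tau(\mathscr C)$ is hereditary and contains every $H(\sigma)$, which gives (ii′). If $\mathscr C$ consists of ordered graphs, then $\mathsf I_\tau$ is the identity or edge complementation. As complementation permutes the 25 classes, $\mathscr C$ itself contains one of them.

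Since $\mathsf I_\tau$ preserves the number of vertices, Lemma 14 gives (iii′).

By Lemma 13, the interpretation $\mathsf J\circ\mathsf I_\tau$ produces any graph $F$ from the structure $G_{\sigma_F}\in\mathscr C$. This gives (iv′), and then (i′) by Theorem 2(b).

Finally, $G_{\sigma_F}$ is computable from $F$ in polynomial time. Substituting the formulas of $\mathsf J\circ\mathsf I_\tau$ turns a sentence about $F$ into an equivalent sentence about $G_{\sigma_F}$, independently of $F$. This is an FPT reduction from model checking on all graphs, and gives (v′). ∎
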